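\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\title{Waldschmidt Constants of Very General Linear Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Waldschmidt constant of $s$ very general linear subspaces of $\bP^n$ up to an error which tends to zero as $s$ grows. For lines in $\bP^3$ it is $\sqrt{3s}-\frac13+O(s^{-1/2})$. This proves the Nagata type conjecture for linear subspaces up to a bounded number of subspaces. The same estimates hold for the nef threshold, and for translates of any smooth subvariety. We also prove the conjecture of Dumnicki, Harbourne, Szemberg and Tutaj-Gasi\'nska on the expected Waldschmidt constant.
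\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the least degree of a hypersurface with high multiplicity along many very general linear subspaces of complex projective space. The statements come first, followed by an account of earlier work and of the idea of the proof.

\subsection{Summary of results}

Let $\mathcal I$ be the ideal of a finite union of subvarieties of $\bP^n$. Its symbolic power $\mathcal I^{(m)}$ consists of the forms vanishing to order at least $m$ along each of them. The \emph{Waldschmidt constant} of $\mathcal I$ is
\[
\gamma(\mathcal I)=\inf\{\,t/m : \mathcal I^{(m)}_t\neq0\,\}.
\]
Fix $r\ge1$ and $n\ge 2r+1$, so that general $r$-planes in $\bP^n$ are disjoint. We write $\gamma_{n,r,s}$ for the Waldschmidt constant of $s$ very general $r$-planes, and $g_{n,r,s}$ for the largest real root of
\begin{equation}\label{eq:poly}
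a^n-s\sum_{j=0}^r\binom nj(a-1)^j .
\end{equation}
A count of conditions gives $\gamma_{n,r,s}\le g_{n,r,s}$ \cite{DHST}. The Nagata type conjecture for linear subspaces, stated for lines in $\bP^3$ in \cite[Conjecture 5.5]{GHVT} and in general in \cite[Conjecture C]{DHST}, predicts equality for $s\gg0$. Our main result is a lower bound which matches this prediction up to a vanishing error.

\begin{thmAlph}[\textbf{Linear subspaces}]\label{thm:flats}
There are constants $C$ and $N$, depending only on $n$ and $r$, such that for all $s\ge 1$
\[
0\le g_{n,r,s}-\gamma_{n,r,s}\le\min\bigl\{\,n-1,\; C s^{-1+1/(n-r)}\bigr\},
\]
and for all $s>N$
\[
g_{n,r,s-N}\le\gamma_{n,r,s}\le g_{n,r,s}.
\]
\end{thmAlph}

For example, for lines in $\bP^3$ the polynomial \eqref{eq:poly} is $a^3-3sa+2s$, and
\[
\gamma_{3,1,s}=\sqrt{3s}-\tfrac13+O(s^{-1/2}).
\]
The best closed bound we know of in the literature is $\lfloor\sqrt{2.5\,s}\rfloor$ \cite{DFST}. Theorem \ref{thm:flats} settles the asymptotic form of the conjecture. It stops short of the exact equality, which would mean $N=0$ for large $s$.

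The count of conditions has its own conjecture. Let $c_{m,t}$ be the number of linear conditions that vanishing to order $m$ along one $r$-plane imposes on forms of degree $t$. The \emph{expected Waldschmidt constant} is
\[
e_{n,r,s}=\inf\Bigl\{\,t/m : t\ge m\ge1,\ \tbinom{t+n}{n}>s\,c_{m,t}\Bigr\}.
\]
It satisfies $\gamma_{n,r,s}\le e_{n,r,s}\le g_{n,r,s}$ \cite{DHST}. The next theorem proves \cite[Conjecture B]{DHST}, which was established there for $r\le 1$.

\begin{thmAlph}[\textbf{Expected constant}]\label{thm:expected}
If $s\ge(2n^2)^{n-r}$, then $e_{n,r,s}=g_{n,r,s}$.
\end{thmAlph}

The proof of Theorem \ref{thm:flats} uses neither linearity nor disjointness. Let $Y\subset\bP^n$ be any smooth irreducible subvariety of codimension $c\ge2$, cut out as a scheme by forms of degree $\delta$. Let $X$ be the blow-up of $\bP^n$ along $s$ very general translates of $Y$. Denote by $H$ the pullback of the hyperplane class and by $E_1,\dots,E_s$ the exceptional divisors, and put $E=\sum E_i$. The first step is to show that the pseudoeffective cone and the nef cone of $X$ are close, uniformly in $s$.

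\begin{thmAlph}[\textbf{Nefness}]\label{thm:nef}
If $aH-\sum b_iE_i$ is pseudoeffective and $0\le b_i\le b$ for all $i$, then
\[
\bigl(a+(n-1)\delta b\bigr)H-\sum b_iE_i
\]
is nef.
\end{thmAlph}

For equal multiplicities the distance between the two cones tends to zero. Let $\gamma_s$ be the Waldschmidt constant of the $s$ translates, and let $\nu_s$ be the least $a$ for which $aH-E$ is nef.

\begin{thmAlph}[\textbf{Thresholds}]\label{thm:main}
For $s\gg0$ the polynomial $a\mapsto(aH-E)^n$ has a real root. If $g_s$ is the largest one, then
\[
\gamma_s=g_s+O(s^{-1+1/c}),\qquad \nu_s=g_s+O(s^{-1+1/c}),
\]
with implied constants depending only on $Y\subset\bP^n$. Moreover $g_s\sim\xi\,(s\deg Y/c!)^{1/c}$, where $\xi$ is the largest real root of $\sum_{0\le j\le n/c}(-1)^jx^{n-cj}/(j!\,(n-cj)!)$.
\end{thmAlph}

\subsection{Context and motivation}

For points in the plane the root of \eqref{eq:poly} is $\sqrt s$, and the prediction is Nagata's conjecture \cite{Nag}. For a long time the best general results were estimates which become sharp as $s\to\infty$, such as those of Xu \cite{Xu} in the plane and of K\"uchle \cite{Ku} in higher dimension. Recent preprints of OpenAI prove Nagata's conjecture \cite{OAI1} (see also \cite{Tev}) and its analogue for many points in every dimension \cite{OAI2}. When $Y$ is a point, these results are stronger than Theorem \ref{thm:main}.

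Much less is known for centers of positive dimension. Guardo, Harbourne and Van Tuyl \cite{GHVT} were led to general lines by the containment problem for symbolic powers. Dumnicki, Harbourne, Szemberg and Tutaj-Gasi\'nska \cite{DHST} found the polynomial \eqref{eq:poly}, identified it with $(aH-E)^n$, and proved equality for $(n-1)^{n-2}$ lines in $\bP^n$. The constants of at most six lines in $\bP^3$ are collected in \cite{DHRST}. The work closest to ours is \cite{DFST}. It proves $\gamma_{3,1,s}\ge\lfloor\sqrt{2.5\,s}\rfloor$ for $s\ne4,7,10$, and gives an algorithm which improves this bound for individual values of $s$.

Lower bounds of this kind are usually obtained by moving the subspaces into special position. We keep them generic, and prove instead that a hypersurface of small degree forces a nearby class to be nef. A nef class has nonnegative self-intersection, so the degree cannot be much smaller than $g_s$.

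The obstacle to nefness is a curve inside the base locus. Such a curve may depend on all the centers. A single point on it, however, has transcendence degree at most $n$, so it is algebraically independent of all but a few centers. This elementary fact is known in model theory as finiteness of weight. If we replace those few centers by new ones, the point leaves the base locus, and the cost is bounded. To make the cost tend to zero, we show that the centers to be replaced can be chosen among those which the curve meets lightly. Here we use Siu's numerical criterion for bigness.

\subsection{Future work}

The remaining question is whether $\gamma_s=\nu_s=g_s$ for all large $s$. Theorem \ref{thm:main} suggests asking this for every smooth $Y$. It would also be useful to have a small explicit value of $N$ for lines in $\bP^3$.

\subsection{Organization of the paper}

Section \ref{sec:back} sets up the blow-ups and their intersection numbers. Section \ref{sec:nef} contains the replacement argument and the proof of Theorem \ref{thm:nef}. In Section \ref{sec:thr} we prove Theorems \ref{thm:main}, \ref{thm:flats} and \ref{thm:expected}. Section \ref{sec:cons} gives examples and two applications.

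\section{Background}\label{sec:back}

\subsection{Generic tuples}

Put $G=\mathrm{PGL}_{n+1}$, and fix a countable algebraically closed field $K_0\subset\bC$ over which $Y$ is defined. The letter $K$ always denotes a countable subfield of $\bC$ containing $K_0$.

\begin{definition}
A tuple $\sigma=(\sigma_1,\dots,\sigma_s)\in G(\bC)^s$ is \emph{generic over $K$} if $\trdeg K(\sigma)/K=s\dim G$.
\end{definition}

Such tuples form the complement of countably many proper closed subsets of $G^s$. By \emph{very general translates} we mean $Y_i=\sigma_iY$ with $\sigma$ generic over $K_0$. Since $G$ acts transitively on $r$-planes, this includes very general linear subspaces.

\subsection{Blow-ups along generic translates}

Let $B_i\to\bP^n$ be the blow-up of $Y_i$, and let
\[
\pi\colon X=X(\sigma)=B_1\times_{\bP^n}\dots\times_{\bP^n}B_s\longrightarrow\bP^n .
\]
We write $E_i$ for the exceptional divisor of $B_i$ and also for its pullback to $X$.

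\begin{lem}\label{lem:trans}
The variety $X$ is smooth and irreducible, and each $E_i$ is irreducible. Suppose that $K$ is algebraically closed, that $\sigma$ is generic over $K$, and that $Z\subset\bP^n$ is an irreducible subvariety of dimension $k$ defined over $K$. Then $Z$ lies in no $Y_i$, and $\widetilde Z=\pi^{-1}(Z)_{\mathrm{red}}$ is its strict transform. The class of $\widetilde Z$ is $\deg Z\cdot H^{n-k}$.
\end{lem}

\begin{proof}
Embed $Z$ diagonally in $(\bP^n)^s$, on which $G^s$ acts transitively. Then $\pi^{-1}(Z)$ is the fiber product of $Z$ with $\prod B_i$, which is the translate by $\sigma$ of a variety defined over $K$. By Kleiman's transversality theorem \cite{Kl}, $\pi^{-1}(Z)$ has pure dimension $k$ and is smooth if $Z$ is. By the same theorem it meets $E_i$ in dimension at most $k-1$, and $E_i\cap E_j$ in dimension at most $k-2$ for $i\ne j$. Since $\pi$ is an isomorphism outside $\bigcup E_i$, it follows that $\pi^{-1}(Z)$ is irreducible and generically reduced. It has the expected dimension, so its class is $\pi^*[Z]$. The statements about $X$ and $E_i$ follow by taking $Z=\bP^n$.
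\end{proof}

Any two tuples which are generic over $K$ are conjugate under $\operatorname{Aut}(\bC/K)$. Hence the nefness or bigness of a class $aH-\sum b_iE_i$, on $X$ or on $\widetilde Z$, does not depend on the choice of such a tuple. We use this without further comment.

\subsection{Thresholds and volume polynomials}

The sections of $tH-mE$ are the elements of $\mathcal I^{(m)}_t$, where $\mathcal I$ is the ideal of $\bigcup Y_i$. Since $H$ is big,
\[
\gamma_s=\inf\{a: aH-E\text{ is big}\}.
\]
The class $-E$ is $\pi$-ample, so $aH-E$ is ample for every $a>\nu_s$. In particular $\gamma_s\le\nu_s$. We put $\nu_0=0$.

Each $\delta H-E_i$ is base point free. Therefore $E_i\cdot\Gamma\le0$ for every curve $\Gamma$ contracted by $\pi$. For an irreducible curve $\Gamma\subset X$ which is not contracted, we set
\[
m_i(\Gamma)=\frac{E_i\cdot\Gamma}{H\cdot\Gamma},\qquad m(\Gamma)=\sum_{i=1}^s m_i(\Gamma).
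\]
Then
\begin{equation}\label{eq:mi}
m_i(\Gamma)\le\delta,\qquad \nu_s=\sup_\Gamma m(\Gamma),\qquad \sum_{i\in S}m_i(\Gamma)\le\nu_{|S|}\quad\text{for all } S\subset\{1,\dots,s\}.
\end{equation}
The last inequality holds because $\nu_{|S|}H-\sum_{i\in S}E_i$ is pulled back from a nef class on the blow-up along the centers in $S$. If $\pi(\Gamma)\not\subset Y_i$, then $m_i(\Gamma)$ can be computed on the strict transform of $\pi(\Gamma)$ in $B_i$. In that case it is nonnegative and depends only on $\pi(\Gamma)$ and $Y_i$.

\begin{definition}
For $0\le k\le n$, let $\Lambda_k(a)=\frac1{k!}(aH-E)^k\cdot H^{n-k}$.
\end{definition}

These polynomials depend on $s$. They satisfy $\Lambda_k'=\Lambda_{k-1}$, and they are positive for $a>\nu_s$. Their limits are the polynomials $h_k$ defined by
\[
\sum_{k\ge0}h_k(x)w^k=e^{xw-w^c},
\]
which are the Gould--Hopper generalization of the Hermite polynomials.

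\begin{lem}\label{lem:limit}
Let $\mu=(s\deg Y/c!)^{1/c}$.
\begin{enumerate}
\item As $s\to\infty$, the polynomial $\mu^{-k}\Lambda_k(\mu x)$ converges coefficientwise to $h_k(x)$. Both have leading term $x^k/k!$.
\item The polynomial $h_n$ has a positive root. Its largest real root $\xi$ is simple, and $h_k(\xi)>0$ for $0\le k<n$.
\end{enumerate}
\end{lem}

\begin{proof}
The pushforward of $e^{-E_i}$ from $B_i$ to $\bP^n$ is $\chi(H)$, for a polynomial
\[
\chi(z)=1-\frac{\deg Y}{c!}z^c+O(z^{c+1})
\]
which depends only on $Y$. The variety $X$ is the preimage of the diagonal under $\prod B_i\to(\bP^n)^s$, and it has the expected dimension. Gysin pullback commutes with proper pushforward \cite[Theorem 6.2]{Fu}, so $\pi_*e^{-E}=\chi(H)^s$. Thus $\Lambda_k(a)$ is the coefficient of $z^k$ in $e^{az}\chi(z)^s$. Part (1) follows because $\chi(w/\mu)^s\to e^{-w^c}$ coefficientwise.

For (2), note that $h_k=x^k/k!$ for $k<c$, that $h_k'=h_{k-1}$, and that
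\[
kh_k=xh_{k-1}-c\,h_{k-c}\qquad(k\ge c).
\]
Put $\xi_k=0$ for $k<c$. We show by induction that for $k\ge c$ the polynomial $h_k$ has a largest real root $\xi_k>\xi_{k-1}$. The number $h_{k-c}(\xi_{k-1})$ is positive: it equals $1$ if $k=c$, and otherwise $\xi_{k-1}>\xi_{k-2}\ge\xi_{k-c}$. Hence $h_k(\xi_{k-1})<0$, which completes the induction. It follows that $h_k(\xi_n)>0$ for $k<n$. In particular $h_n'(\xi_n)>0$.
\end{proof}

\section{From effective classes to nef classes}\label{sec:nef}

In this section a \emph{rational class} is a $\bQ$-linear combination of $H,E_1,\dots,E_s$.

\subsection{Restricting to a fixed subvariety}

We use Siu's criterion in the following form \cite[Theorem 2.2.15]{Laz}. If $A$ and $B$ are nef $\bQ$-divisors on an irreducible projective variety of dimension $k$, and $A^k>kA^{k-1}B$, then $A-B$ is big. For $1\le k\le n$, put
\[
\beta_k=\inf_{a>\nu_s}\Bigl(a-\frac{\Lambda_k(a)}{\Lambda_{k-1}(a)}\Bigr).
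\]

\begin{lem}\label{lem:big}
Let $K$, $\sigma$ and $Z$ be as in Lemma \ref{lem:trans}, with $k=\dim Z\ge1$.
\begin{enumerate}
\item A rational class which is big on $X$ is big on $\widetilde Z$.
\item For every rational $a'>\beta_k$, the class $a'H-E$ is big on $\widetilde Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write the class as the sum of an ample $\bQ$-divisor and an effective $\bQ$-divisor $F$. Choose $\tau\in G(\bC)$ generic over a countable field which contains $K(\sigma)$ and over which $F$ is defined. Then $\tau Z$ is not contained in $\pi(\operatorname{Supp}F)\cup\bigcup Y_i$, so the class is big on the strict transform of $\tau Z$. Applying $\tau^{-1}$, we see that it is big on the strict transform of $Z$ in $X(\tau^{-1}\sigma)$. The tuple $\sigma$ is generic over $K(\tau)$, hence so is $\tau^{-1}\sigma$. In particular $\tau^{-1}\sigma$ is generic over $K$, and the conclusion carries over to $X(\sigma)$.

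(2) Choose a rational $a>\nu_s$ with $a-a'<\Lambda_k(a)/\Lambda_{k-1}(a)$. If $a'\ge a$, the class is ample. Otherwise take $A=aH-E$ and $B=(a-a')H$. By Lemma \ref{lem:trans},
\[
(A^k-kA^{k-1}B)\cdot\widetilde Z=k!\deg Z\,\bigl(\Lambda_k(a)-(a-a')\Lambda_{k-1}(a)\bigr)>0,
\]
and Siu's criterion applies.
\end{proof}

The bound in (2) does not involve the degree of $Z$. This matters, because we will have no control over that degree. For $Z=\bP^n$ it gives $\gamma_s\le\beta_n$. Clearing the denominator and letting $a$ decrease to $\nu_s$, we obtain
\begin{equation}\label{eq:newton}
\Lambda_n(\nu_s)\le(\nu_s-\gamma_s)\,\Lambda_{n-1}(\nu_s).
\end{equation}

\subsection{Replacing a few centers}

Let $\Gamma\subset X(\sigma)$ be an irreducible curve whose image $C=\pi(\Gamma)$ is a curve. For $0\le j\le s$, let $K_j\subset\bC$ be the algebraic closure of $K_0(\sigma_1,\dots,\sigma_j)$. Let $Z_j\subset\bP^n$ be the smallest closed subset which is defined over $K_j$ and contains $C$. The $Z_j$ are irreducible, and
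\[
\bP^n\supset Z_0\supset Z_1\supset\dots\supset Z_s\supset C .
\]

\begin{definition}
An index $i\ge1$ is a \emph{jump} of $\Gamma$ if $Z_i\ne Z_{i-1}$. We denote the set of jumps by $I$.
\end{definition}

The dimension drops at each jump, so $|I|\le n-1$. The set $I$ depends on the ordering of the centers, which we will choose later.

\begin{prop}\label{prop:exchange}
Fix $0\le j\le s$ and let $J=\{j+1,\dots,s\}\smallsetminus I$. There is an $s$-tuple $\sigma'$, generic over $K_j$ and with $\sigma_i'=\sigma_i$ for all $i\in J$, which has the following two properties.
\begin{enumerate}
\item The curve $C$ lies in none of the translates $\sigma'_iY$.
\item Let $\widetilde C\subset\widetilde Z_j\subset X(\sigma')$ be the strict transforms. Every rational class which is big on $\widetilde Z_j$ has nonnegative degree on $\widetilde C$.
\end{enumerate}
\end{prop}

\begin{proof}
Only countably many closed subsets of $\bP^n$ are defined over $K_s$. Each one either contains $C$ or meets it in a finite set. Choose $P\in C(\bC)$ outside all these finite sets. Then $Z_i$ is the smallest closed subset defined over $K_i$ which contains $P$, so
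\[
\trdeg K_i(P)/K_i=\dim Z_i\qquad(0\le i\le s).
\]
Computing the transcendence degree of $K_i(P)$ over $K_{i-1}$ in two ways gives
\[
\dim G+\dim Z_i=\dim Z_{i-1}+\trdeg K_i(P)/K_{i-1}(P).
\]
Hence, if $i$ is not a jump, $\sigma_i$ is generic over $K_{i-1}(P)$. For $i>j$ this field contains $K_j(P)$ and the coordinates of all the earlier $\sigma_{i'}$. It follows that the tuple $(\sigma_i)_{i\in J}$ is generic over $K_j(P)$. Fill in the entries outside $J$ so as to obtain an $s$-tuple $\sigma'$ which is generic over $K_j(P)$.

Let $K'$ be the algebraic closure of $K_j(\sigma')$. The same computation, now for $K'(P)$ over $K_j$, gives $\trdeg K'(P)/K'=\dim Z_j$. This means that
\begin{equation}\label{eq:generic}
\text{$P$ lies in no proper closed subset of $Z_j$ defined over $K'$.}
\end{equation}
By Lemma \ref{lem:trans}, each $Z_j\cap\sigma'_iY$ is such a subset. This proves (1).

Let $D$ be a rational class which is big on $\widetilde Z_j$. A positive multiple of $D$ is a line bundle with a nonzero section on $\widetilde Z_j$. The variety and the line bundle are defined over $K'$, so the section can be chosen over $K'$ as well. The image of its zero locus in $Z_j$ is a proper closed subset defined over $K'$, and by \eqref{eq:generic} it does not contain $P$. The section is therefore not identically zero on $\widetilde C$, and $D\cdot\widetilde C\ge0$.
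\end{proof}

\begin{cor}\label{cor:curve}
With the notation above:
\begin{enumerate}
\item if $aH-\sum b_iE_i$ is pseudoeffective on $X$ and all $b_i\ge0$, then $\sum_{i\notin I}b_i\,m_i(\Gamma)\le a$;
\item if $\dim Z_j=k$, then $\sum_{i>j,\ i\notin I}m_i(\Gamma)\le\beta_k$.
\end{enumerate}
\end{cor}

\begin{proof}
On $X(\sigma')$ we have $m_i(\widetilde C)\ge0$ for all $i$, and $m_i(\widetilde C)=m_i(\Gamma)$ for $i\in J$. For (1), take $j=0$. By Lemma \ref{lem:big}(1) and Proposition \ref{prop:exchange}, every big rational class on $X(\sigma')$ has nonnegative degree on $\widetilde C$. By continuity so does every pseudoeffective class. Thus
\[
a\ge\sum_i b_i\,m_i(\widetilde C)\ge\sum_{i\notin I}b_i\,m_i(\Gamma).
\]
For (2), apply the same argument to the classes $a'H-E$ of Lemma \ref{lem:big}(2), and let $a'$ decrease to $\beta_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
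The class has nonnegative degree on contracted curves, since all $b_i\ge 0$. For any other irreducible curve $\Gamma$, Corollary \ref{cor:curve}(1) and \eqref{eq:mi} give
\[
\sum_{i=1}^s b_i\,m_i(\Gamma)\le a+|I|\,\delta b\le a+(n-1)\delta b.\qedhere
\]
\end{proof}

Applied to $\gamma_sH-E$, the theorem says that
\begin{equation}\label{eq:crude}
0\le\nu_s-\gamma_s\le(n-1)\delta .
\end{equation}

\section{The thresholds}\label{sec:thr}

\subsection{The leading order}

We keep $\mu$ and $\xi$ from Lemma \ref{lem:limit}.

\begin{lem}\label{lem:leading}
For $s\gg0$ the root $g_s$ exists and $g_s\le\nu_s$. Both $g_s/\mu$ and $\nu_s/\mu$ tend to $\xi$. Moreover, there are constants $M,\eta>0$ such that $\nu_j\le Mj^{1/c}$ for all $j\ge0$, and
\[
\beta_k\le(1-2\eta)\nu_s\qquad\text{for }1\le k<n\text{ and }s\gg0 .
\]
\end{lem}

\begin{proof}
Consider a sequence of real polynomials of degree $n$ which converges coefficientwise to $h_n$. Since $\xi$ is a simple root and is the largest real root of $h_n$, these polynomials eventually have real roots, and their largest real roots converge to $\xi$. By Lemma \ref{lem:limit}, this applies after rescaling both to $\Lambda_n$ and to $\Lambda_n-(n-1)\delta\Lambda_{n-1}$.

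As $\Lambda_n$ is positive on $(\nu_s,\infty)$, we have $g_s\le\nu_s$. By \eqref{eq:newton} and \eqref{eq:crude}, the polynomial $\Lambda_n-(n-1)\delta\Lambda_{n-1}$ is nonpositive at $\nu_s$, so its largest real root is at least $\nu_s$. Hence $g_s/\mu$ and $\nu_s/\mu$ tend to $\xi$. This also gives the constant $M$. Finally, for $1\le k<n$,
\[
\frac{\Lambda_k(\nu_s)}{\nu_s\,\Lambda_{k-1}(\nu_s)}\longrightarrow\frac{h_k(\xi)}{\xi\,h_{k-1}(\xi)}>0,
\]
which gives the constant $\eta$.
\end{proof}

\subsection{The error term}

By the last part of Lemma \ref{lem:leading}, a curve which lies in a proper subvariety determined by a small proportion of the centers is far from computing $\nu_s$. So the jumps of a nearly extremal curve come late, in any ordering. We choose the ordering in which late indices have small $m_i$.

\begin{prop}\label{prop:gap}
We have $\nu_s-\gamma_s=O(s^{-1+1/c})$.
\end{prop}

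\begin{proof}
Let $s$ be large, and let $\Gamma$ be an irreducible, non-contracted curve with $m(\Gamma)>\nu_s-1$. Write $m_i=m_i(\Gamma)$. A permutation of a generic tuple is generic, so we may order the centers so that
\[
m_1\ge m_2\ge\dots\ge m_s .
\]
Form the varieties $Z_j$ and the set of jumps $I$ for this ordering. If $I$ is empty, then $m(\Gamma)\le\gamma_s$ by Corollary \ref{cor:curve}(1). Otherwise, let $j\ge0$ be the least index with $Z_j\neq\bP^n$. Split the sum $m(\Gamma)$ into the indices $i\le j$, the indices $i>j$ which are not jumps, and the remaining jumps. By \eqref{eq:mi}, Corollary \ref{cor:curve}(2) and Lemma \ref{lem:leading},
\[
\nu_s-1<m(\Gamma)\le\nu_j+(1-2\eta)\nu_s+(n-1)\delta .
\]
For large $s$ this forces $Mj^{1/c}\ge\nu_j\ge\eta\nu_s$. Since $\nu_s\sim\xi\mu$, we get $j\ge\varepsilon s$ for a constant $\varepsilon>0$ which depends only on $Y$.

Every jump $i$ satisfies $i\ge j$. By the choice of ordering and by \eqref{eq:mi},
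\[
m_i\le m_j\le\frac{m_1+\dots+m_j}{j}\le\frac{\nu_j}{j}\le M(\varepsilon s)^{-1+1/c}\qquad(i\in I).
\]
Corollary \ref{cor:curve}(1), applied to $\gamma_sH-E$, now gives
\[
m(\Gamma)\le\gamma_s+(n-1)M(\varepsilon s)^{-1+1/c}.
\]
The proposition follows by taking the supremum over $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The existence and the asymptotics of $g_s$ are in Lemma \ref{lem:leading}. By Lemmas \ref{lem:limit} and \ref{lem:leading}, we have $\Lambda_n'=\Lambda_{n-1}=(1+o(1))\,\mu^{n-1}h_{n-1}(\xi)$ uniformly on $[g_s,\nu_s]$. Hence
\[
\Lambda_n(\nu_s)=(1+o(1))\,(\nu_s-g_s)\,\Lambda_{n-1}(\nu_s).
\]
Comparing with \eqref{eq:newton}, we get $0\le\nu_s-g_s\le(1+o(1))(\nu_s-\gamma_s)$. Proposition \ref{prop:gap} gives both estimates.
\end{proof}

\subsection{Linear subspaces}

Let $Y$ be an $r$-plane with $r\ge 1$ and $n\ge2r+1$. Then $\delta=1$ and $c=n-r\ge2$. By \cite{DHST}, $(aH-E)^n$ is the polynomial \eqref{eq:poly} and $\gamma_s\le g_s=g_{n,r,s}$. We can write the equation for $g_s$ as $q(g_s)=1/s$, where
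\begin{equation}\label{eq:q}
q(a)=a^{-n}\sum_{j=0}^r\binom nj(a-1)^j=\frac{n!}{(c-1)!\,r!}\int_0^{1/a}u^{c-1}(1-u)^r\,du\qquad(a\ge1).
\end{equation}
Both expressions are the probability that at least $c$ out of $n$ independent uniform points of $[0,1]$ lie in $[0,1/a]$. In particular $q$ is decreasing, $q(1)=1$, and $a^{-c}\le q(a)\le\binom nc a^{-c}$.

\begin{proof}[Proof of Theorem \ref{thm:flats}]
For every $s$ we have $\gamma_s\le g_s\le\nu_s$, so \eqref{eq:crude} gives $g_s-\gamma_s\le n-1$. Theorem \ref{thm:main} gives $g_s-\gamma_s\le Cs^{-1+1/c}$, and we may enlarge $C$ so that this holds for all $s\ge1$.

The rational function $1/q$ has no pole on $[1,\infty)$ and has a pole of order $c$ at infinity. Its derivative on $[1,g_s]$ is therefore $O(g_s^{c-1})$, and so is at most $C's^{1-1/c}$ for a constant $C'$. By the mean value theorem, for $s>N$,
\[
N=\frac1{q(g_s)}-\frac1{q(g_{s-N})}\le C's^{1-1/c}\,(g_s-g_{s-N}).
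\]
Any integer $N\ge CC'$ thus satisfies $g_{s-N}\le g_s-Cs^{-1+1/c}\le\gamma_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expected}]
The number $c_{m,t}$ counts the monomials of degree $t$ in $n+1$ variables whose degree in the first $c$ variables is less than $m$. For $t\ge m$, put
\[
p(m,t)=\frac{c_{m,t}}{\binom{t+n}n}=\binom{t+n}{n}^{-1}\sum_{i=0}^{m-1}\binom{i+c-1}{c-1}\binom{t-i+r}{r}.
\]
By the usual encoding of monomials as subsets, $p(m,t)$ is the probability that a random $n$-element subset of $\{1,\dots,t+n\}$ has at least $c$ elements in $\{1,\dots,m+c-1\}$. Hence it is nonincreasing in $t$.

We compare $p$ with $q$. Bounding each binomial coefficient by a power gives
\[
p(m,t)\ge\frac{n!}{(c-1)!\,r!\,(t+n)^n}\sum_{i=0}^{m-1}(i+1)^{c-1}(t-i)^r .
\]
Since $c\ge2$, for $0\le i<m$ we have
\[
\int_i^{i+1}v^{c-1}(t-v)^r\,dv\le\bigl(i+\tfrac12\bigr)(i+1)^{c-2}(t-i)^r\le\Bigl(1-\frac1{2m}\Bigr)(i+1)^{c-1}(t-i)^r .
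\]
Substituting $u=v/t$ in \eqref{eq:q}, we conclude that
\[
q(t/m)\le\Bigl(1-\frac1{2m}\Bigr)\Bigl(1+\frac nt\Bigr)^n p(m,t)\le\exp\Bigl(\frac{n^2}t-\frac1{2m}\Bigr)p(m,t).
\]
Thus $p(m,t)\ge q(t/m)$ whenever $t\ge2n^2m$.

Now let $s\ge(2n^2)^c$ and $1\le t/m\le g_s$. If $t\ge2n^2m$, then $p(m,t)\ge q(t/m)\ge q(g_s)=1/s$. If $t<2n^2m$, then
\[
p(m,t)\ge p(m,2n^2m)\ge q(2n^2)\ge(2n^2)^{-c}\ge1/s .
\]
In both cases $\binom{t+n}n\le s\,c_{m,t}$. So $e_{n,r,s}\ge g_s$, and the opposite inequality is in \cite{DHST}.
\end{proof}

\section{Some consequences}\label{sec:cons}

We end with two cases of Theorem \ref{thm:main} which lie outside the setting of disjoint linear subspaces, and with two applications to symbolic powers.

\begin{ex}
Let $Y\subset\bP^3$ be a smooth curve of degree $d$ and genus $p$. Its normal bundle has degree $4d+2p-2$, so $(aH-E)^3=a^3-3dsa+(4d+2p-2)s$. Both thresholds are equal to
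\[
\sqrt{3ds}-\frac{2d+p-1}{3d}+O(s^{-1/2}).
\]
The sequence of Waldschmidt constants therefore determines the degree and the genus of $Y$.
\end{ex}

\begin{ex}
Any two planes in $\bP^4$ meet. Here $24h_4=x^4-12x^2+12$ and $\mu^2=s/2$. The Waldschmidt constant of $s$ very general planes is asymptotic to $\sqrt{(3+\sqrt6)\,s}$.
\end{ex}

The nef threshold controls the Hilbert functions of all the symbolic powers at once.

\begin{cor}
Let $\mathcal I$ be the ideal of $s\gg0$ very general translates of $Y$. There is a constant $C$, depending only on $Y$, such that the following holds for every $m\ge1$, with $\epsilon=Cs^{-1+1/c}$. The space $\mathcal I^{(m)}_t$ is zero for $t<m(g_s-\epsilon)$, and its dimension is given by the Hilbert polynomial for $t\ge(m+c-1)(g_s+\epsilon)-n$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} we may assume $g_s-\epsilon\le\gamma_s\le\nu_s\le g_s+\epsilon$. The first claim is then the definition of $\gamma_s$. For the second, $K_X=-(n+1)H+(c-1)E$, so $tH-mE-K_X$ is ample in the given range. By Kodaira vanishing, $\dim\mathcal I^{(m)}_t$ is the Euler characteristic of $tH-mE$, which is a polynomial in $t$.
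\end{proof}

Finally, recall from \cite{GHVT} the \emph{asymptotic resurgence}
\[
\widehat\rho(\mathcal I)=\sup\{\,m/l : \mathcal I^{(mt)}\not\subset\mathcal I^{lt}\text{ for all }t\gg0\,\}.
\]

\begin{cor}
Let $\mathcal I$ be the ideal of $s$ very general lines in $\bP^n$, with $n\ge3$. Then $\widehat\rho(\mathcal I)\to((n-1)!)^{1/(n-1)}$ as $s\to\infty$. In $\bP^3$ the limit is $\sqrt2$.
\end{cor}

\begin{proof}
Let $\alpha$ be the least degree of a nonzero form in $\mathcal I$. For the ideal of a smooth subscheme, \cite[Theorem 1.2]{GHVT} states that
\[
\alpha/\gamma(\mathcal I)\le\widehat\rho(\mathcal I)\le\operatorname{reg}(\mathcal I)/\gamma(\mathcal I).
\]
By the theorem of Hartshorne and Hirschowitz \cite{HH}, general lines impose $\min\{s(t+1),\binom{t+n}n\}$ conditions on forms of degree $t$. Hence $\alpha\sim(n!\,s)^{1/(n-1)}$ and $\operatorname{reg}(\mathcal I)\le\alpha+1$. Theorem \ref{thm:flats} gives $\gamma(\mathcal I)\sim(ns)^{1/(n-1)}$.
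\end{proof}

\end{document}
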